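\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\vd}{\mathbf d}
\newcommand{\vs}{\mathbf s}
\newcommand{\vb}{\mathbf b}
\newcommand{\vu}{\mathbf u}
\newcommand{\vc}{\mathbf c}
\newcommand{\vv}{\mathbf v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Bounding the Lepton Number Violating Signal at Beta-beams
with Kaon Decay and Meson Mixing}

\vskip 25pt
{\bf ABSTRACT}
\end{center}

We show that existing meson data limit the leading $R$-parity violating
tau signal at a beta-beam near-detector, whatever the flavour structure
of the nine $\lambda'$ couplings of the exchanged squark. The limit
follows from $K^+\to\pi^+\nu\bar\nu$ and from $D$ and $B_d$ mixing, with
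the customary requirement that the new contribution to $D$ mixing not
exceed the measured value. For a common sfermion mass $\tilde m=2$, 3 and
5 TeV, the effective product $|\lambda'^\star_{31k}\lambda'_{11k}|$ is
below $1.9$, $1.3$ and $0.87$ in units of
$10^{-4}(\tilde m/100~{\rm GeV})^2$. Above about 1.5 TeV this is stronger
than the present limit from $\tau\to e\rho^0$. Above 1.9 TeV it also
passes the reach proposed for a five-year beta-beam run at $\gamma=350$.
We extend the bound to a case in which two squarks can cancel in $D$
mixing, and we obtain in closed form a muon background that does not
depend on the base-length.

\section{Introduction}\label{sec1}

No gauge symmetry of the standard model (SM) protects lepton number
($L$), and supersymmetry with $R$-parity violation (RPV) breaks it at the
renormalizable level~\cite{barbier}. Agarwalla, Rakshit and
Raychaudhuri~\cite{arr} proposed to look for such interactions through
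tau appearance in an iron detector close to a beta-beam~\cite{zucc}
storage ring. Their largest signal comes from the exchange of a
right-handed down-type squark, of mass $m_R$, and is governed by
$|\lambda'^\star_{31k}\lambda'_{11k}|$, $k=2,3$.

We quote limits on this product in units of
$10^{-4}(m_R/100~{\rm GeV})^2$. In 2006 the limit was 24. The event rates
of~\cite{arr} imply that a null result would lower it to 4.3 for an ion
boost $\gamma=250$, and to 2.0 for $\gamma=350$. The search for
$\tau\to e\rho^0$ at Belle~\cite{belle} has since brought it down to 2.7.
Recent accounts of tau decay limits, and of their bearing on neutrino
experiments, are given in~\cite{lfv}.

Quark flavour changing processes were set aside in~\cite{arr} because the
kaon bound depends on the basis. It is known that they cannot be removed
from the up and down sectors together. Leurer~\cite{leurer} showed this
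for leptoquarks with one lepton flavour and two quark generations. Agashe
and Graesser~\cite{ag} showed it for a single RPV coupling, aligned with
either sector. Later work along these lines includes~\cite{later}.
Closest to our subject, Wise and Zhang~\cite{wz} related $D$ mixing to
the non-standard neutrino couplings of the $d$ quark in a singlet
leptoquark model. We take from these papers the idea of combining the two
sectors, as well as the box amplitudes. For couplings aligned exactly
with the $d$ quark, the leading term of our bound can be inferred
from~\cite{ag} or~\cite{wz}.

An aligned bound does not limit the signal, however. Couplings to the
third generation can cancel the $D$ mixing amplitude without inducing any
kaon decay, and so can a second squark. In this letter we derive an
inequality for the $\nu_e\to\tau$ amplitude that holds with all nine
complex couplings of one squark present together. A second inequality
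shows that the cancellation between two squarks forces a large
$b\to ss\bar d$ amplitude. To our knowledge neither has been given
before.

Section~\ref{sec2} recalls the setup and evaluates the muon background
from oscillations. In section~\ref{sec3} we express the signal and the
meson observables through the same couplings. The bounds are derived and
compared with earlier ones in section~\ref{sec4}.

\section{Beta-beam muons at a near-detector}\label{sec2}

\subsection{The reference setup}

We keep the configuration of~\cite{arr}. Ions of $^8$B, with end-point
energy $E_0=13.92$ MeV, decay along a straight section of length $S=2500$
m. There are $N_{\rm dec}=5.5\times10^{18}$ useful decays in five years.
A 5 kT iron cylinder of radius $R=1$ m, containing $N_T=3.0\times10^{33}$
nucleons, begins $L=200$ m downstream. The signature is a muon from tau
decay.

With the product of couplings at its 2006 limit, the simulation
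of~\cite{arr} gives 92 events for $\gamma=250$ and 421 for $\gamma=350$.
The reaches quoted above are $24\sqrt{3/92}$ and $24\sqrt{3/421}$, which
correspond to three events and no background. We use these published
rates only to translate our limits into event numbers.

\subsection{Muons from oscillations}

Since $\theta_{13}$ is now known to be sizeable, a near-detector is not
free of oscillations. At a short distance $r$,
\beq
{\cal P}(\nu_e\to\nu_\mu)=\frac{|m^2_{\mu e}|^2\,r^2}{4E_\nu^2},
\qquad
m^2_{\mu e}=\sum_i U_{\mu i}U^\star_{ei}\,m_i^2 ,
\eeq
where $|m^2_{\mu e}|\simeq\frac12\sin2\theta_{13}\sin\theta_{23}\,
|\Delta m^2_{31}|\simeq2.6\times10^{-4}~{\rm eV}^2$~\cite{pdg}.

A neutrino of rest frame energy $E^\ast$, seen at a small angle $\theta$
to the beam, has $E_\nu={\cal D}E^\ast$ with
${\cal D}=2\gamma/(1+\gamma^2\theta^2)$. The flux per decay is
${\cal D}^2/(4\pi r^2)$. For a cross section $\sigma_0E_\nu$, the number
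of muons per decay and per nucleon is therefore
\beq
\frac{{\cal D}^2}{4\pi r^2}\;\sigma_0{\cal D}E^\ast\;
\frac{|m^2_{\mu e}|^2r^2}{4{\cal D}^2E^{\ast2}}
=\frac{\sigma_0|m^2_{\mu e}|^2\,{\cal D}}{16\pi E^\ast}.
\eeq
The distance has cancelled. If the electron mass is neglected, the
allowed spectrum in $x=E^\ast/E_0$ is $30x^2(1-x)^2$, for which
$\langle1/x\rangle=5/2$. Hence
\beq
N_{\rm osc}=\frac{5}{16\pi}\,N_{\rm dec}N_T\,\sigma_0|m^2_{\mu e}|^2\,
\frac{\gamma}{E_0}\left\langle\frac1{1+\gamma^2\theta^2}\right\rangle ,
\label{osc}
\eeq
where the average runs over the decay point and the detector volume.

For $\sigma_0=0.7\times10^{-38}~{\rm cm}^2/{\rm GeV}$ and $\gamma=350$,
the factor in front of the average is 50. The average lies between 0.9
and 1, by convexity and $\langle\theta^2\rangle\le R^2/[2L(L+S)]$.

The ten-hit cut of~\cite{arr} requires a muon energy above roughly
$E_c=1$ GeV. For a flat inelasticity distribution the fraction that
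passes is
\beq
\int_{x_c}^1 12\,(x-x_c)(1-x)^2\,dx=(1-x_c)^4\simeq0.65,
\qquad x_c=\frac{E_c}{2\gamma E_0}.
\eeq
About 30 penetrating muons are thus produced, with the same charge as the
signal. Moving the detector closer does not remove them.

\section{$L$ violating processes}\label{sec3}

We consider the superpotential $W=\lambda'_{ijk}L_iQ_jD^c_k$, written in
the mass basis of the charged leptons and down-type quarks. Until
section~\ref{two} the index $k$ is fixed. The nine couplings then form
three arbitrary complex vectors in lepton flavour space,
\beq
\vd_i=\lambda'_{i1k},\qquad \vs_i=\lambda'_{i2k},\qquad
\vb_i=\lambda'_{i3k}.
\eeq
Gauge invariance fixes the couplings to the $u$ and $c$ quarks through
the CKM matrix:
\beq
\vu=V^\star_{ud}\vd+V^\star_{us}\vs+V^\star_{ub}\vb,\qquad
\vc=V^\star_{cd}\vd+V^\star_{cs}\vs+V^\star_{cb}\vb .
\label{ckm}
\eeq
We take $V_{ud}$ real and positive, write
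$\ip\vu\vc=\sum_i\vu_i^\star\vc_i$, and use
$\|M\|^2={\rm tr}\,M^\dagger M$ for matrices.

Our assumptions about the model are the following.
\begin{itemize}
\item The couplings are perturbative, $|\lambda'_{ijk}|\le1$.
\item The slepton doublets share a mass $m_L$, which may differ from
$m_R$. The common mass of~\cite{arr} is the case $m_L=m_R=\tilde m$.
\item Sfermion mixing and $R$-parity conserving flavour violation are
negligible.
\end{itemize}
Each amplitude is taken at its lowest non-vanishing order, with
leading-logarithmic QCD running. In numerical expressions masses are in
TeV. It is convenient to define
\beq
g=\frac{1}{4\sqrt2\,G_Fm_R^2}=\frac{0.01516}{m_R^2},\qquad
\frac{2}{\bar m^2}=\frac1{m_R^2}+\frac1{m_L^2}.
\eeq

\subsection{RPV and tau production}

Integrating out the squark and making a Fierz transformation gives, among
other terms,
\begin{align}
\frac{\cal L}{2\sqrt2\,G_F}={}&
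-\Big[(V_{ud}\delta_{\alpha\beta}+g\,\vu^\star_\alpha\vd_\beta)\,
(\bar e_\alpha\gamma^\mu\nu_\beta)(\bar u\gamma_\mu d)+h.c.\Big]
\nonumber\\
&+g\,\vu^\star_\alpha\vu_\beta\,
(\bar e_\alpha\gamma^\mu e_\beta)(\bar u\gamma_\mu u)
+\Big[g\,\vs^\star_\alpha\vd_\beta\,
(\bar\nu_\alpha\gamma^\mu\nu_\beta)(\bar s\gamma_\mu d)+h.c.\Big].
\label{leff}
\end{align}
All fields are left-handed, and the SM charged current is included. For
fixed $k$, the exchange of left-handed squarks gives neither a charged
current nor a change of quark flavour.

Put $\epsilon_{\alpha\beta}=g\,\vu^\star_\alpha\vd_\beta/V_{ud}$. The
flavour of the neutrino that travels from the ring to the detector is not
observed. RPV in the $\beta$-decay and RPV in the detector therefore add
in the amplitude~\cite{grossman}:
\beq
A=\sum_\beta(\delta_{\tau\beta}+\epsilon_{\tau\beta})
(\delta_{e\beta}+\epsilon_{e\beta})^\star
=\frac{g}{V_{ud}}\,(\vu^\star_\tau\vd_e+\vu_e\vd^\star_\tau)
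+{\cal O}(\epsilon^2).
\label{amp}
\eeq
The tau rate is that of a beam with a $\nu_\tau$ fraction $|A|^2$. We
define the effective product of couplings by
\beq
P=\frac{|A|}{2g}.
\eeq
When only two couplings are present, in either the up or the down basis,
$P$ equals $|\lambda'^\star_{31k}\lambda'_{11k}|$. The two terms
of~(\ref{amp}) are then equal. They were added in the rate in~\cite{arr},
so we double the event numbers quoted there.

The first term in the second line of~(\ref{leff}) drives
$\tau\to e\rho^0$. For $k=2,3$, isospin gives
\beq
{\cal B}(\tau\to e\rho^0)\simeq
\frac{g^2|\vu_e\vu_\tau|^2}{2V_{ud}^2}\,
{\cal B}(\tau\to\nu\pi\pi^0)=0.134\,g^2|\vu_e\vu_\tau|^2 .
\eeq
The Belle limit of $2.2\times10^{-8}$ at 90\% CL~\cite{belle} then reads
\beq
|\vu_e\vu_\tau|<0.027\,m_R^2 .
\label{taulim}
\eeq
This is the value 2.7 quoted in the introduction. An earlier Belle
analysis obtained $1.8\times10^{-8}$, which would give 2.4.

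\subsection{RPV and $K^+\to\pi^+\nu\bar\nu$}

This decay sums over all nine pairs of neutrino flavours. In the
normalisation of~(\ref{leff}), let $C$ be the diagonal matrix of SM
amplitudes and let $N_{\alpha\beta}=g\,\vs^\star_\alpha\vd_\beta$. Then
\beq
{\cal B}(K^+\to\pi^+\nu\bar\nu)
=\frac{2r_K\,{\cal B}(K^+\to\pi^0e^+\nu)}{|V_{us}|^2}\,\|C+N\|^2
=1.8\,\|C+N\|^2 ,
\eeq
where $r_K=0.90$ accounts for isospin breaking~\cite{bbl}.

The three SM amplitudes differ only through the tau mass in the charm
box, by about 10\%~\cite{bbl}. It is therefore safe to take
$|C_{\alpha\alpha}|^2\le f\|C\|^2$ with $f=0.4$. Because $N$ has rank
one, $\|N\|=g\|\vs\|\|\vd\|$ and
\beq
|{\rm tr}\,C^\dagger N|\le\sqrt f\,\|C\|\;g\sum_\alpha
|\vs_\alpha||\vd_\alpha|\le\sqrt f\,\|C\|\,\|N\| .
\eeq
It follows that
\beq
\|C+N\|^2\ge\big(\|C\|-\sqrt f\,\|N\|\big)^2+(1-f)\|N\|^2
\ge0.6\,\|N\|^2 .
\eeq
This allows for any destructive interference, and it does not use the
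size of the SM rate.

NA62 finds ${\cal B}=(9.6^{+1.9}_{-1.8})\times10^{-11}$~\cite{na62}. We
use the one-sided 95\% value $12.7\times10^{-11}$ and obtain
\beq
\|\vd\|\,\|\vs\|\le\kappa=7.2\times10^{-4}\,m_R^2 .
\label{K}
\eeq
The bound applies to the product of the norms. It cannot be avoided by
making $\vd$ and $\vs$ orthogonal.

\subsection{RPV and meson mixing}

The squark--lepton and slepton--quark boxes~\cite{ag}, summed over the
internal lepton flavours, give
\beq
{\cal H}=\frac{\ip\vu\vc^2}{64\pi^2\bar m^2}\,(\bar u_L\gamma^\mu c_L)^2
+\frac{\ip\vd\vb^2}{64\pi^2\bar m^2}\,(\bar d_L\gamma^\mu b_L)^2+h.c.
\label{box}
\eeq
Mixing through tree-level sneutrino exchange needs two different values
of $k$ and is absent.

The first term contributes to the $D$ mixing parameter an amount
\beq
|x^{\rm RPV}_{12}|=\frac{|\ip\vu\vc|^2}{64\pi^2\bar m^2}\,
\frac{\eta\,\langle O_1\rangle}{M_D\Gamma_D}.
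\eeq
Here $M_D=1.865$ GeV and $\Gamma_D=1.604\times10^{-12}$ GeV. The lattice
matrix element at 3 GeV is $\langle O_1\rangle=0.0805~{\rm GeV}^4$, with
a 7\% error~\cite{lattice}. The running from the sfermion scale $\mu$
gives
\beq
\eta=\left[\frac{\alpha_s(\mu)}{\alpha_s(m_t)}\right]^{6/21}
\left[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\right]^{6/23}
\left[\frac{\alpha_s(m_b)}{\alpha_s(3~{\rm GeV})}\right]^{6/25}.
\eeq
For $\mu=10$ TeV the three factors are 0.89, 0.83 and 0.97, so that
$\eta=0.71$. We keep this value throughout, which is conservative for
lighter sfermions.

The measured value is $x_{12}=(0.401\pm0.043)\%$~\cite{betti}. Its SM
part cannot be computed reliably. As is usual~\cite{leurer,ag,later}, we
require that the new contribution alone not exceed the measurement,
\beq
|x^{\rm RPV}_{12}|\le x_{\max}=0.47\% .
\label{xmax}
\eeq
This gives
\beq
|\ip\vu\vc|\le\delta_D=0.0125\,\bar m .
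\label{D}
\eeq

For $B_d$ mixing, the SM coefficient of the second operator at the top
scale is~\cite{bbl}
\beq
\frac{G_F^2M_W^2}{4\pi^2}\,|V_{td}V_{tb}|^2S_0
=3.9\times10^{-12}~{\rm GeV}^{-2},
\eeq
with $S_0=2.35$ and $|V_{td}|=0.0086$. We let the RPV term reach half of
this, with any phase, which is more than global fits
permit~\cite{charles}. With the factor 0.89 for the running down to
$m_t$,
\beq
|\ip\vd\vb|\le\delta_B=0.038\,\bar m .
\label{B}
\eeq

\section{Results}\label{sec4}

The CKM matrix enters through
\beq
\xi_j=V_{uj}V^\star_{cj},\qquad
w_{jl}=|V_{uj}V_{cl}|+|V_{ul}V_{cj}| .
\eeq
We take $V_{ud}=0.974$, $|V_{us}|=|V_{cd}|=0.225$, $|V_{cs}|=0.973$,
$|V_{cb}|=0.042$ and $|V_{ub}|=0.0038$~\cite{pdg}. Then
\begin{itemize}
\item $|\xi_d|\simeq|\xi_s|=0.219$ and $|\xi_b|=1.6\times10^{-4}$;
\item $w_{ds}\le1$, $w_{db}=0.0418$ and $w_{sb}=0.0132$.
\end{itemize}

\subsection{One squark with arbitrary couplings}

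Our main result is the following. {\em Any nine couplings with
$|\lambda'_{ijk}|\le1$ that obey (\ref{K}), (\ref{D}) and (\ref{B})
satisfy}
\beq
2P\le h_\ast+\frac{|V_{us}|\,\kappa+|V_{ub}|\sqrt{3h_\ast}}{V_{ud}},
\label{main}
\eeq
{\em where, with $h_0=\delta_D/|\xi_d|$,}
\beq
h_\ast=h_0+\frac{w_{db}\delta_B+(1+t)\kappa+3|\xi_b|}{|\xi_d|},
\qquad
t=w_{sb}\sqrt{\frac3{h_0}}+\frac{|\xi_s|\kappa}{h_0}.
\label{hstar}
\eeq

To prove it, set $h=\|\vd\|^2$ and expand $\ip\vu\vc$ using~(\ref{ckm}).
One of the nine terms is $\xi_dh$. The triangle inequality, applied to
the other eight, gives
\begin{align}
|\xi_d|\,h\le{}&|\ip\vu\vc|+w_{db}|\ip\vd\vb|+w_{ds}|\ip\vd\vs|
+|\xi_b|\,\|\vb\|^2\nonumber\\
&+w_{sb}|\ip\vs\vb|+|\xi_s|\,\|\vs\|^2 .
\label{tri}
\end{align}
The four terms in the first line are at most $\delta_D$,
$w_{db}\delta_B$, $\kappa$ and $3|\xi_b|$.

If $h\ge h_0$, then~(\ref{K}) gives $\|\vs\|\le\kappa/\sqrt{h_0}$. Since
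$\|\vb\|\le\sqrt3$, the second line is then at most $t\kappa$, and so
$h\le h_\ast$. If $h<h_0$, the same conclusion holds trivially.

Finally, the Cauchy--Schwarz inequality applied to~(\ref{amp}), followed
by~(\ref{ckm}), gives
\beq
2P\le\frac{\|\vu\|\,\|\vd\|}{V_{ud}}
\le h+\frac{|V_{us}|\,\|\vs\|\|\vd\|+|V_{ub}|\,\|\vb\|\sqrt h}{V_{ud}} .
\label{cs}
\eeq
Inserting $h\le h_\ast$ and~(\ref{K}) completes the proof.

Numerically, $h_0=0.0571\,\bar m$ and
$t=0.096/\sqrt{\bar m}+0.0028\,m_R^2/\bar m$. We use $t\le0.15$, which
covers common masses from 0.5 to 10 TeV and every spectrum considered
below. Then
\beq
h_\ast\le0.0644\,\bar m+0.0038\,m_R^2+0.0022 .
\eeq
With $\sqrt{h_\ast}\le1.25h_\ast+0.2$, eq.~(\ref{main}) becomes
\beq
\boxed{\;P\le0.033\,\bar m+0.002\,m_R^2+0.002\;}
\label{num}
\eeq
The coefficient of $m_R^2$ is thirteen times smaller than
in~(\ref{taulim}). Representative values are listed in
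Table~\ref{tab}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c||c|c|c||c|}\hline
$m_R$ & $m_L$ & \multicolumn{3}{c||}{One squark, eq.~(\ref{num})}
& Two squarks, eq.~(\ref{main2})\\
(TeV) & (TeV) & $P$ & $|A|^2\times10^7$ & Events & $P$\\ \hline
1.5 & 1.5 & 2.5 & 5.7 & 9.1 & 2.3\\
2 & 2 & 1.9 & 3.3 & 5.3 & 1.8\\
3 & 3 & 1.3 & 1.6 & 2.6 & 1.4\\
5 & 5 & 0.87 & 0.69 & 1.1 & 1.0\\
10 & 10 & 0.53 & 0.26 & 0.4 & 0.84\\
3 & 1 & 0.71 & 0.47 & 0.7 & 0.68\\ \hline
\multicolumn{2}{|c||}{$\tau\to e\rho^0$} & 2.7 & 6.5 & 10 & 2.7\\ \hline
\end{tabular}
\caption{\em Upper limits, with $P$ in units of
$10^{-4}(m_R/100~{\rm GeV})^2$. The events are signal muons in five years
at $\gamma=350$, scaled from~\cite{arr} as $2\times421\,(P/24)^2$. As
in~\cite{arr}, interference with standard $\nu_e\to\nu_\tau$ oscillations
is left out. The last column refers to the couplings of
section~\ref{two}.}\label{tab}
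\end{center}
\end{table}

For a common mass, (\ref{num}) is stronger than the Belle limit above 1.4
TeV, or above 1.6 TeV if the earlier Belle number is used. The allowed
tau rate falls by factors of 2, 4, 9 and 25 at 2, 3, 5 and 10 TeV.
Lighter sleptons increase the gain. Such spectra are of interest because
LHC searches constrain RPV squarks much more strongly than
sleptons~\cite{abc}.

The bound also passes the background-free reach of~\cite{arr}. This
happens above 0.9 TeV for $\gamma=250$ and above 1.9 TeV for
$\gamma=350$. Extrapolating those two reaches as a power of $\gamma$
suggests about 1.1 for $\gamma=450$, which is passed near 3.5 TeV.

Four points bear on the strength of the result.
\begin{itemize}
\item It is close to the best that these data allow. The choice
$\vs=\vb=0$, $\vd=\sqrt{h_0/2}\,(1,0,1)$ meets all three conditions and
has $P=0.0285\,\bar m$. At 2--3 TeV this is within a factor 1.4
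of~(\ref{num}).

\item The third generation cannot be ignored. At $\tilde m=2$ TeV take
$\vs=0$, $\vb=(1,0,1)$ and $\vd\simeq0.35\,\vb$, in the standard CKM
phase convention. This point satisfies the kaon and $D$ mixing
conditions, yet it has $P\simeq0.12$. That is twice the aligned value and
lies above~(\ref{taulim}). Without~(\ref{B}) the gain would be lost at
this mass.

\item The dependence on~(\ref{xmax}) is mild, since
$\delta_D\propto\sqrt{x_{\max}}$. Doubling $x_{\max}$ changes 0.033 to
0.045 in~(\ref{num}), and moves the crossing with~(\ref{taulim}) to 1.9
TeV. The lattice error affects $\delta_D$ by less than 4\%.

\item Eq.~(\ref{cs}) bounds the norm of the whole matrix $\epsilon$. The
same limit therefore applies to the $\nu_\mu\to\tau$ amplitude and to
each diagonal entry. For example,
$|\epsilon_{\tau\tau}|\le5.8\times10^{-4}$ at $\tilde m=2$ TeV.
\end{itemize}

\subsection{Two squarks}\label{two}

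Now let the squarks $k=2$ and $k=3$ both take part, with the same mass
$m_R$. We keep the nine complex couplings
\beq
(\vd_2)_i=\lambda'_{i12},\qquad(\vd_3)_i=\lambda'_{i13},\qquad
\vs_i=\lambda'_{i23}.
\eeq
These are all their couplings to the first two quark doublets except
$\lambda'_{i22}$, which on its own generates a one-loop neutrino
mass~\cite{barbier} and which we set to zero.

The kaon bound now reads $\|\vd_3\|\|\vs\|\le\kappa$. The
amplitude~(\ref{amp}) is summed over $k$. In~(\ref{box}), $\ip\vu\vc^2$
is replaced by
\beq
\sum_{k,l}\ip{\vu_k}{\vc_l}\ip{\vu_l}{\vc_k}={\rm tr}\,M^2,
\qquad M=\sum_k\vc_k\vu_k^\dagger .
\eeq
Define the Hermitian matrices
\beq
T=\vd_2\vd_2^\dagger+\vd_3\vd_3^\dagger,\qquad Z=T-\vs\vs^\dagger .
\eeq
Using $\xi_d+\xi_s+\xi_b=0$, we find $M=\xi_dZ+Y$, where
\beq
Y=-\xi_b\,\vs\vs^\dagger+V_{ud}V^\star_{cs}\,\vs\vd_3^\dagger
+V_{us}V^\star_{cd}\,\vd_3\vs^\dagger,
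\qquad\|Y\|\le\rho\equiv\kappa+3|\xi_b| .
\eeq

For $\vd_2=\vs$ and $\vd_3=0$, both $Z$ and the kaon amplitude vanish.
This GIM-like cancellation defeats the argument of the last subsection.
But at that point the quantity
\beq
n=|\ip{\vs}{\vd_2}|
=\Big|\sum_i\lambda'^\star_{i23}\lambda'_{i12}\Big|
\eeq
is large, and it is the coefficient of the sneutrino-mediated decay
$b\to ss\bar d$~\cite{huitu}. We now show that no cancellation can avoid
this.

Since $Z$ is Hermitian, ${\rm tr}\,Z^2=\|Z\|^2$. The $D$ mixing condition
therefore gives
\beq
\delta_D^2\ge|{\rm tr}\,M^2|\ge
|\xi_d|^2\|Z\|^2-2\rho\,|\xi_d|\,\|Z\|-\rho^2 ,
\eeq
so that
\beq
\|Z\|\le z\equiv\frac{\rho+\sqrt{\delta_D^2+2\rho^2}}{|\xi_d|}.
\eeq
Let $a>0$ be the largest eigenvalue of $T$, with unit eigenvector $\vv$.
Because $T-a\vv\vv^\dagger$ is positive semi-definite,
\beq
a\,|\ip\vv\vs|^2\le\vs^\dagger T\vs
=n^2+|\ip\vs{\vd_3}|^2\le n^2+\kappa^2 .
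\eeq
Consequently
\beq
z\ge\vv^\dagger Z\vv\ge a-\frac{n^2+\kappa^2}{a}.
\label{quad}
\eeq

The eigenvalues of $T-a/2$ lie in $[-a/2,a/2]$, so $|T_{e\tau}|\le a/2$.
The amplitude $A$ equals $2gT_{e\tau}$ plus a term of modulus at most
$g|V_{us}|\kappa/V_{ud}$. Solving~(\ref{quad}) for $a$, we arrive at
\beq
2P\le\frac z2+\sqrt{\frac{z^2}4+n^2+\kappa^2}
+\frac{|V_{us}|}{V_{ud}}\,\kappa .
\label{main2}
\eeq

To turn this into a number we need a limit on $n$, and here we can offer
only an estimate. In na\"{\i}ve factorization~\cite{chun},
\beq
\Gamma(B^-\to K^-\bar K^{\ast0})=
\frac{G_F^2f_{K^\ast}^2F_1^2\,p^3}{36\pi}
\left(\frac{\eta_S\,n}{4\sqrt2\,G_Fm_L^2}\right)^2 .
\eeq
We take $f_{K^\ast}=0.20$ GeV, $F_1=0.33$, $p=2.54$ GeV and a QCD
enhancement $\eta_S=2$~\cite{huitu}. The last value is conservative for
TeV sneutrinos. With ${\cal B}(\bar K^{\ast0}\to K^-\pi^+)=2/3$ this
gives
\beq
{\cal B}(B^-\to K^-K^-\pi^+)\simeq1.3\times10^{-4}\,\frac{n^2}{m_L^4}.
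\eeq
The LHCb limit of $1.1\times10^{-8}$~\cite{lhcb} then implies
$n\lesssim0.01\,m_L^2$.

This value is used in the last column of Table~\ref{tab}, which is close
to the one-squark result. If the limit on $n$ were twice as weak, the
entries for common masses of 2, 3 and 5 TeV would become 2.1, 1.7 and
1.5. These are still below the Belle limit.

\section{Discussion and conclusion}

We have shown that the flavour changing bounds on the leading beta-beam
signal cannot be evaded by any choice of the couplings of the exchanged
squark. The kaon decay restricts the second generation couplings, and
$B_d$ mixing restricts the relevant component of the third. What remains
of the $D$ mixing amplitude is a sum of squares, which bounds the
$\nu_e\to\tau$ amplitude.

For sfermions of 2 TeV or more, the setup of~\cite{arr} is left with at
most about five signal muons at $\gamma=350$. These must be found among
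some 30 muons from ordinary oscillations, before any hadronic background
is counted.

The result has definite limits. It rests on the criterion~(\ref{xmax})
and on degenerate slepton doublets. Its inputs are imposed separately, so
it does not carry a single confidence level. Below about 1.5 TeV,
$\tau\to e\rho^0$ remains the stronger constraint. We have treated the
two sets of couplings specified above, and not all 27 together. We have
not recast Drell--Yan~\cite{dy} or resonance searches, which may be
competitive for particular spectra. Nor have we improved the limits on
the smaller $\lambda\lambda'$ signals of~\cite{arr}.

For heavier sfermions, eq.~(\ref{num}) gives from existing data a limit
beyond both the present tau decay bound and the reach proposed for the
beta-beam. A reliable SM calculation of $D$ mixing would remove its main
assumption.

\end{document}
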